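\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\bC{\mathcal{C}}
\def\bG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\Witt{\mathrm{W}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\prt}{par}

\begin{document}

\title[Knots in arbitrary rational homology spheres]
{The Concordance Group of Knots in Arbitrary Rational Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

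\begin{abstract}
We compute the rational concordance group of $n$-knots in rational homology
spheres for every $n\ge2$. Cha's classification required the ambient space to
bound a parallelizable rational ball; we need no condition on it. We replace the
known algebraic invariants, which are defined through direct limits, by local
invariants at an explicit set of places. We then determine the kernel, image and
cokernel of the map from the integral concordance group. The kernel contains
elements of order four and the image does not. In dimension three we construct
smoothly rationally slice knots which generate a subgroup of infinite rank in the
topological concordance group.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{rational sphere} or \emph{rational ball} we mean a compact oriented
manifold which has the rational homology of a sphere or of a ball. A
\emph{rational $n$-knot} is a locally flat $n$-sphere in a rational
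$(n+2)$-sphere. Such knots, taken modulo annuli in rational homology cobordisms,
form an abelian group $\bC_n$. A knot is \emph{rationally slice} if its class is
zero, that is, if it bounds a disk in a rational ball.

In his memoir~\cite{Cha}, Cha computed an algebraic counterpart of $\bC_n$. For
$n>1$ he used it to classify the knots whose ambient space bounds a
parallelizable rational ball. The main purpose of this paper is to remove that
condition and compute all of $\bC_n$ for every $n\ge2$. We also sharpen his
description of the algebraic invariants and complete his comparison with ordinary
concordance.

As in~\cite{Cha}, manifolds are oriented and piecewise linear, and submanifolds
are locally flat. Section~\ref{sec:three} is an exception: there the
constructions are smooth and the obstructions are topological.

\subsection{Earlier work on integral and rational concordance}

Let $\bC_n^\Z$ be the concordance group of knots in $S^{n+2}$. It vanishes for
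even $n$ by Kervaire's theorem, and Levine~\cite{Le1,Le2} computed it for odd
$n>1$ by means of Seifert matrices. The rational theory began with the work of
Cochran and Orr on links~\cite{CO} and was developed by Cha and Ko~\cite{CK}. Its
new feature is that only a union of $c$ parallel copies of a knot need bound a
Seifert surface. The number $c$, called the complexity, is not under our control.
Seifert matrices therefore give a homomorphism
\[
\Phi_n\colon \bC_n\longrightarrow \bG_n
\]
into a direct limit $\bG_n$ of groups of matrices ($n>1$ odd). For even $n$ we put
$\bG_n=0$.

Let $b\bC_n\subset\bC_n$ be generated by the knots in boundaries of
parallelizable rational balls. Cha proved the following
\cite[Theorems 1.1--1.4]{Cha}. For odd $n$ the group $\bG_n$ is isomorphic to
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$, and it is detected by
signatures, ranks and a limit of discriminants. For $n>1$, $\Phi_n$ is injective
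on $b\bC_n$. For odd $n$ the kernel of $\bC_n^\Z\to b\bC_n$ contains
$(\Z/2)^\infty$, and for odd $n>1$ its cokernel has a summand
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.

Later work has concentrated on knots in $S^3$. Hom, Kang, Park and
Stoffregen~\cite{HKPS} used involutive knot Floer homology to find a subgroup
$\Z^\infty$ of rationally slice knots in the smooth concordance group; see
also~\cite{HKP}. Lee~\cite[Question 3]{Lee} asked whether a rationally slice knot
can have infinite order in the topological concordance group.

\subsection{Main results}

\subsubsection*{Detecting elements of $\bG_n$}

Deciding whether Cha's discriminant vanishes means following a norm problem up an
infinite tower of number fields. In~\cite{Cha} this is done for particular
quadratic Alexander polynomials. We solve the problem in general.

Let $z\ne\pm1$ be an algebraic number which is conjugate to $z^{-1}$. Put
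$L=\Q(z)$ and $k=\Q(z+z^{-1})$. We call a place $v$ of $k$ \emph{persistent} if
$L_v=L\otimes_k k_v$ is a field and one of the following holds:
\begin{enumerate}
\item $v$ is real;
\item $v$ lies over an odd prime, and $z$ has odd multiplicative order in the
residue field of $L_v$;
\item $v$ lies over $2$, and $z$ is a root of unity of odd order.
\end{enumerate}
Every element of $\bG_n$ is represented by a matrix $A$ with $A\pm A^T$
nonsingular. Such a matrix has primary parts, which are hermitian forms over
fields $L$ as above (Section~\ref{sec:primary}).

\begin{theorem}\label{thm:local}
A matrix $A$ with $A\pm A^T$ nonsingular represents zero in $\bG_n$ if and only if
each of its primary parts is hyperbolic at every persistent place. In particular,
there is an algorithm which decides whether $A$ represents zero in $\bG_n$.
\end{theorem}

\subsubsection*{The structure of $\bC_n$}

Let $\Theta_m$ be the group of rational $m$-spheres modulo rational homology
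cobordism. The following is our main theorem.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the map
\[
\bC_n\longrightarrow\Theta_{n+2}\oplus\bG_n,\qquad
(\Sigma,K)\longmapsto([\Sigma],\Phi_n(K))
\]
is an isomorphism.
\end{theorem}

For instance, the theorem classifies the knots in $SU(3)/SO(3)$, a rational
sphere which is neither spin nor a boundary. For $n=3$, the group
$\Phi_3(b\bC_3)$ is said in \cite[Theorem 1.3(3)]{Cha} to have index two. It is in
fact all of $\bG_3$, because Rochlin's congruence disappears in the limit. This
does not affect the isomorphism type given there.

Groups such as $\Theta_m$ were studied by Barge, Lannes, Latour and
Vogel~\cite{BLLV}; see also~\cite{And}. We recover their structure in
Proposition~\ref{prop:theta}. Write $\Omega_m$ for oriented PL bordism,
$\Witt(\Q/\Z)\cong\bigoplus_p\Witt(\F_p)$ for the Witt group of symmetric linking
forms, and $\prt(j)$ for the number of partitions of $j$.

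\begin{corollary}\label{cor:explicit}
For $n\ge2$,
\[
\bC_n\cong\Tors\Omega_{n+2}\oplus
\begin{cases}
0 & \text{if $n$ is even},\\
\bG_n & \text{if } n\equiv3 \bmod 4,\\
\bG_n\oplus\Witt(\Q/\Z)\oplus(\Q/\Z)^{\prt(j)-1} & \text{if } n=4j-3.
\end{cases}
\]
In particular, every $2$-knot in every rational $4$-sphere is rationally slice.
\end{corollary}

Cha's proof uses ambient surgery in a highly connected parallelizable rational
ball. We instead construct the exterior of a slice disk abstractly. The normal
structure we use asks only that the rational Pontryagin classes vanish. Its
bordism groups are torsion, so the bordism obstruction is killed by raising the
complexity. The idea of approaching $\bC_n$ through rational homology surgery goes
back to an unpublished note of Cochran and Orr, as reported in
\cite[Chapter 1]{Cha}.

\subsubsection*{Comparison with integral concordance}

\begin{theorem}\label{thm:compare}
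Let $n>1$ be odd, and consider the natural map $\bC_n^\Z\to\bC_n$.
\begin{enumerate}
\item Its kernel is isomorphic to $(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\item Its image is isomorphic to $\Z^\infty\oplus(\Z/2)^\infty$.
\item Its cokernel is isomorphic to
$\Theta_{n+2}\oplus\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$ if $n>3$. For
$n=3$ there is one further summand $\Z/8$.
\end{enumerate}
\end{theorem}

Thus some knots of order four in $\bC_n^\Z$ are rationally slice, and none keeps
order four in $\bC_n$. The algebra applies to classical knots as well: no knot in
$S^3$ has order four in $\bG_1$. Compare the discussion of such knots in
\cite[Section 1]{Lee}.

\subsubsection*{Knots in the $3$-sphere}

In higher dimensions the kernel is a torsion group. For $n=1$ it is not, even in
the topological category.

\begin{theorem}\label{thm:three}
There are knots $J_1,J_2,\dots$ in $S^3$ which are smoothly rationally slice and
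algebraically slice, and which are linearly independent in the topological knot
concordance group.
\end{theorem}

This answers Lee's question affirmatively. Since topological independence implies
smooth independence, it also strengthens \cite[Theorem 1.1]{HKPS}. The proof uses
no Floer homology.

We do not compute $\bC_1$. We also do not know whether a rationally slice knot in
$S^3$ can have algebraic order four.

\section{Seifert matrices and hermitian forms}

This section collects known results. We write $n=2q-1$ and $\epsilon=(-1)^{q+1}$.
For a square matrix $A$ we put
\[
Q_A=A-\epsilon A^T,\qquad \Delta_A(t)=\det(tA-\epsilon A^T).
\]
The symbol $\doteq$ denotes equality up to a unit.

\subsection{The limit group}

A rational matrix $A$ is a \emph{rational Seifert matrix} if $Q_A$ is congruent
over $\Q$ to an even unimodular matrix. It is an \emph{integral Seifert matrix} if
$A$ is integral and $Q_A$ is unimodular. Modulo metabolic matrices, these form
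groups $G_n$ and $G_n^\Z$, and $G_n^\Z\subset G_n$.

Let $i_rA$ be the $r\times r$ block matrix with $A$ on and above the diagonal and
$\epsilon A^T$ below it. Then
\begin{equation}\label{eq:ir}
Q_{i_rA}=Q_A^{\oplus r},\qquad \Delta_{i_rA}(t)\doteq\Delta_A(t^r).
\end{equation}
The group $\bG_n$ is the direct limit of copies of $G_n$ indexed by the positive
integers, where the $c$-th copy maps to the $rc$-th by $i_r$. Let $\phi_c$ be the
map from the $c$-th copy to $\bG_n$.

A \emph{generalized Seifert surface of complexity $c$} for a knot $K$ is a
hypersurface bounded by $c$ parallel copies of $K$. Every knot of dimension
greater than one has such a surface \cite[Theorem 2.6]{Cha}. In odd dimensions,
rational linking numbers on the surface define a rational Seifert matrix $A$, and
$r$ parallel copies of the surface have Seifert matrix $i_rA$.

\begin{theorem}[{Cha \cite[Theorems 2.23 and 4.1]{Cha}}]\label{thm:cha}
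Let $n>1$ be odd. The formula $\Phi_n(K)=\phi_c[A]$ defines a homomorphism. For
every $c$, every rational Seifert matrix $A$ arises with complexity $c$ from a
knot in the boundary of a parallelizable rational ball, provided that
$16\mid\sign Q_A$ if $n=3$.
\end{theorem}

\begin{theorem}[Levine \cite{Le1,Le2}]\label{thm:levine}\
\begin{enumerate}
\item $G_n^\Z\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$. Seifert
matrices identify $\bC_n^\Z$ with $G_n^\Z$ for odd $n>3$. They identify
$\bC_3^\Z$ with the index two subgroup on which $16\mid\sign Q_A$.
\item Suppose that $D\in\Z[t^{\pm1}]$ satisfies $D(t^{-1})=D(t)$ and $D(1)=1$, and
that $D(-1)$ is a square. Then, for either sign of $\epsilon$, there is an
integral Seifert matrix $A$ with $\Delta_A\doteq D$.
\end{enumerate}
\end{theorem}

\subsection{Primary parts}\label{sec:primary}

Call a rational matrix $A$ \emph{admissible} if $A\pm A^T$ are nonsingular, and
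let $\widehat G$ be the cobordism group of admissible matrices. Integral Seifert
matrices are admissible. By \eqref{eq:ir}, so is $i_2A$ for every rational Seifert
matrix $A$. Conversely, if $A$ is admissible then $i_8A$ is a rational Seifert
matrix. This is clear when $Q_A$ is skew. When $Q_A$ is symmetric it holds because
$\langle a\rangle^{\oplus8}\cong\pm E_8$ over $\Q$ for all $a\ne0$. Hence $\bG_n$
is also the limit of copies of $\widehat G$, and we use $\phi_c$ on $\widehat G$
too.

An irreducible polynomial, or one of its roots, is \emph{reciprocal} if its set of
roots is closed under inversion. Let $\lambda$ run over the reciprocal irreducible
polynomials other than $t\pm1$, normalized so that $\lambda(t^{-1})=\lambda(t)$.
Give the field $L_\lambda=\Q[t^{\pm1}]/(\lambda)$ the involution $\bar t=t^{-1}$.
The Blanchfield form yields an isomorphism
\[
\widehat G\cong\bigoplus_\lambda\Witt_\epsilon(L_\lambda)
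\]
onto a sum of Witt groups of $\epsilon$-hermitian forms; see \cite{Le2,Mil} and
\cite[Proposition 3.2]{Cha}. Here a form $h$ over $L_\lambda$ corresponds to the
linking form $h/\lambda$. The components of $[A]$ are its \emph{primary parts}. On
linking forms, $i_r$ is the substitution $t\mapsto t^r$
\cite[proof of Lemma 3.8]{Cha}.

Let $h$ be the $\lambda$-primary part of $A$. Its rank modulo $2$ is denoted by
$e_\lambda(A)$, and equals the exponent of $\lambda$ in $\Delta_A$ modulo $2$. For
a root $z$ of $\lambda$ on the unit circle, let $s_z(A)$ be the signature of the
hermitian matrix $\sqrt\epsilon\,h(z)/(iz\lambda'(z))$. At all other points of the
circle put $s_z(A)=0$. Then
\begin{equation}\label{eq:sign}
s_z(i_rA)=s_{z^r}(A),\qquad s_{\bar z}(A)=-\epsilon s_z(A),
\end{equation}
and $s_z(A)\equiv e_\lambda(A)$ modulo $2$ for each root $z$ of $\lambda$ on the
circle.

When $\epsilon=-1$, we multiply $h$ by $t-t^{-1}$ and regard it as hermitian. By
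Landherr's theorem, a hermitian Witt class over a number field is determined by
its rank modulo $2$, its signatures and its discriminant
\cite[Chapter 10]{Sch}. Consequently $[A]$ has finite order exactly when all
$s_z(A)$ vanish, and in that case $4[A]=0$. By \eqref{eq:sign}, the kernel of
$\phi_c$ consists of torsion elements.

\section{Algebraic structure of $\bG_n$}

\subsection{Persistent places}

Fix $\lambda$ and a root $z$. Put $L=\Q(z)$ and $k=\Q(z+z^{-1})$. For an extension
$E$ of $k$, let
\[
\T(E)=\{u\in L\otimes_kE\mid u\bar u=1\}.
\]

\begin{lemma}\label{lem:persistent}
Suppose that $L_v$ is a field. Then $v$ is persistent if and only if $z$ is a
$2^j$-th power in $\T(k_v)$ for every $j$.
\end{lemma}

\begin{proof}
If $v$ is real, then $\T(k_v)$ is the circle. If $v$ is finite, then $\T(k_v)$ is
a profinite abelian group, and the condition says that the pro-$2$ component of
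$z$ is trivial. Over an odd prime $p$, the kernel of reduction is a pro-$p$ group,
so this means that the residue of $z$ has odd order. Over $2$, the prime-to-$2$
part of $\T(k_v)$ consists of its roots of unity of odd order.
\end{proof}

\begin{lemma}\label{lem:cheb}
If $\lambda(t^{2^j})$ has a reciprocal irreducible factor for every $j$, then $k$
has a persistent place.
\end{lemma}

\begin{proof}
If $z$ is a root of unity, then every real place is persistent. Assume that it is
not. For each $j$, the reciprocal $2^j$-th roots of $z$ form a finite nonempty
set, and squaring maps each of these sets into the preceding one. So there are
reciprocal numbers $z_j$ with $z_0=z$ and $z_{j+1}^2=z_j$. Choose
$\sigma\in\Gal(\overline\Q/k)$ with $\sigma z_j=z_j^{-1}$ for all $j$.

Let $\kappa$ be the $2$-adic cyclotomic character. The group
$\Gal(\overline\Q/L)$ acts on compatible systems of $2$-power roots of $z$ through
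the affine group $\Z_2\rtimes\Z_2^\times$, with linear part $\kappa$. By standard
Kummer theory its image is open. Indeed, $\kappa$ has open image. So if the affine
image were not open, it would contain no nontrivial translation and would be
abelian. By Sah's lemma, some power of $z$ would then be a $2^j$-th power in $L$
for all $j$, and $z$ would be a root of unity.

It follows that $\kappa$ is nontrivial on the stabilizer of the system $(z_j)$.
Multiplying $\sigma$ by an element of this stabilizer, we may assume that
$\kappa(\sigma)\ne-1$. Fix $j$ with $\kappa(\sigma)\not\equiv-1\bmod2^j$.

Apply Chebotarev's theorem to the Galois extension $L(z_j,\mu_{2^j})/k$. It gives
an unramified prime, lying over an odd prime $v$ of $k$, whose Frobenius is the
restriction of $\sigma$. Then $v$ is inert in $L$. Since $\sigma z_j=z_j^{-1}$, we
have $z_j\in\T(k_v)$. The elements of norm one in the residue field of $L_v$ form
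a cyclic group of order $Nv+1$. This order is not divisible by $2^j$, because
$Nv\equiv\kappa(\sigma)\bmod 2^j$. So the residue of $z=z_j^{2^j}$ has odd order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For distinct $\lambda$ the polynomials $\lambda(t^r)$ are coprime. We may
therefore treat a single primary part $h$.

Let $k_r$ be the fixed algebra of the involution on
$\Q[t^{\pm1}]/(\lambda(t^r))=L[s]/(s^r-z)$. It is \'etale of degree $r$ over $k$,
and $L[s]/(s^r-z)=L\otimes_kk_r$. Homomorphisms $k_r\to E$ over $k$ correspond to
$r$-th roots of $z$ in $\T(E)$. Since $i_r$ is base change, $i_rh=0$ if and only
if $h$ becomes hyperbolic over each field factor of $k_r$. Recall also that a
hermitian form for $L/k$ is hyperbolic exactly when the quadratic form
$x\mapsto h(x,x)$ over $k$ is.

Suppose that $i_rh=0$ and that $v$ is persistent. Write $r=2^jm$ with $m$ odd. By
Lemma~\ref{lem:persistent}, $z=u^{2^j}$ for some $u\in\T(k_v)$. The algebra of
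$m$-th roots of $u$ has degree $m$ over $k_v$, so it has a field factor $E$ of odd
degree. Then $k_r$ maps to $E$, and $h$ is hyperbolic over $E$. By Springer's
theorem, $h$ is hyperbolic over $k_v$.

Conversely, suppose that $h$ is hyperbolic at every persistent place. If $h$ has
odd rank, there is no such place. By Lemma~\ref{lem:cheb}, some $\lambda(t^{2^j})$
has no reciprocal factor, and so $i_{2^j}h=0$.

Now let $h$ have even rank. Its signatures vanish, so it is Witt equivalent to
$\langle1,-b\rangle$, where $b$ is its discriminant. The associated quadratic form
is the norm form of the quaternion algebra $\mathcal Q=(L/k,b)$. This algebra is
ramified at finitely many places $v$. At each of them $L_v$ is a field and $h$ is
not hyperbolic, so $v$ is not persistent and hence is finite. Choose $j$ such that
$z\notin\T(k_v)^{2^j}$ for all these $v$.

Every field factor of $k_{2^j}\otimes_kk_v$ then has even degree over $k_v$. For
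if one had odd degree $m$, taking the norm of a $2^j$-th root of $z$ would give
$z^m\in\T(k_v)^{2^j}$, and hence $z\in\T(k_v)^{2^j}$. A local extension of even
degree splits every quaternion algebra. So each field factor of $k_{2^j}$ splits
$\mathcal Q$ at every place, and therefore globally. Thus $i_{2^j}h=0$.

For the algorithm, run two searches in parallel. The first looks for $r$ with
$[i_rA]=0$, which is tested with Landherr's invariants. The second looks for a
persistent place at which some primary part is not hyperbolic. Each individual
test is effective, and exactly one of the searches terminates.
\end{proof}

\subsection{Torsion of integral Seifert matrices}

Put $\Gamma_A=Q_A^{-1}A$. Then
\begin{equation}\label{eq:gamma}
\Delta_A(t)=\det Q_A\cdot\det(1+(t-1)\Gamma_A),\qquad
\Gamma_A^TQ_A=Q_A(1-\Gamma_A).
\end{equation}
Call $z\ne1$ \emph{good} if $1/(1-z)$ is an algebraic integer. By
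\eqref{eq:gamma}, all roots of $\Delta_A$ are good when $A$ is an integral Seifert
matrix. The local analysis in the next proof is of the kind used to compute orders
in Levine's group~\cite{Le2,Liv}.

\begin{proposition}\label{prop:two}
If $[A]\in G_n^\Z$ has finite order, then $2\phi_1[A]=0$.
\end{proposition}

\begin{proof}
Let $h$ be a primary part of $A$, belonging to a good root $z$. Let $v$ be a
persistent place. We show that $h\oplus h$ is hyperbolic at $v$. For real $v$ this
holds because the signatures vanish.

Let $v$ be finite. Since $z\bar z=1$, the element $z$ is a unit of $L_v$. Since
$z$ is good, its residue is not $1$. If $L_v/k_v$ were ramified, the involution
would be trivial on the residue field, so the residue of $z$ would have square
$1$. It would then have order two, contrary to persistence. Hence $L_v/k_v$ is
unramified, and $-1$ is a norm. So $h\oplus h\cong h\oplus(-h)$ at $v$. Now apply
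Theorem~\ref{thm:local}.
\end{proof}

The known classes in $\Ker\phi_1$ arise from a splitting of $\lambda(t^2)$. Such a
splitting into non-reciprocal factors forces $-1$ to be a norm, so these classes
have order two. To obtain order four we use the exceptional case $z\in-4L^4$ of
Capelli's criterion for the reducibility of $t^4-z$.

\begin{proposition}\label{prop:four}
There are infinitely many irreducible reciprocal $\lambda\in\Z[t^{\pm1}]$ such
that
\begin{enumerate}
\item $\lambda(1)=1$ and $\lambda(-1)=33$;
\item $-1$ is not a norm from $L$ to $k$;
\item $\lambda(t^4)$ has no reciprocal irreducible factor.
\end{enumerate}
\end{proposition}

\begin{proof}
For a positive integer $m$, put
\begin{align*}
g(y)&=1+4y(1+y^2)\bigl(1+2m(2+y^2)\bigr),\\
p(X)&=1-2(X-2)X^2(1+2m+mX)^2.
\end{align*}
Then $g(y)g(-y)=p(2+2y^2)$. Define $\psi\in\Z[x]$ by $\psi(X^2)=p(X)p(-X)$, and
let $\lambda(t)=\psi(2-t-t^{-1})$. The polynomial $\psi$ has degree $5$ and
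leading coefficient $-4m^4$, so different $m$ give different $\lambda$. Since
$p(0)=p(2)=1$ and $p(-2)=33$, we have $\psi(0)=1$ and $\psi(4)=33$. This is (1).

As a polynomial in $m$, $g$ is linear, and its two coefficients are coprime in
$\Q[y]$. By Hilbert's irreducibility theorem, $g$ is an irreducible quintic for
infinitely many $m>0$. Fix such an $m$ and a root $y$. Then $x=(2+2y^2)^2$ is a
root of $\psi$. The degree $[\Q(y):\Q(x)]$ divides $5$ and is at most $4$, so
$\psi$ is irreducible.

Choose $z$ with $2-z-z^{-1}=x$. Then $k=\Q(x)$ and $L=k(\sqrt\rho)$, where
$\rho=x(x-4)$. Modulo squares,
\[
N_{k/\Q}(\rho)\equiv\psi(0)\psi(4)=33.
\]
Since $33$ is not a sum of two rational squares, $\rho$ is not a sum of two
squares in $k$. In particular $\rho$ is not a square, so $\lambda$ is irreducible.
Moreover the quaternion algebra $(-1,\rho)$ over $k$ is not split. This is (2).

For (3), put
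\[
u=\tfrac12\bigl((1-i)t-(1+i)t^{-1}\bigr),\qquad
u'=\tfrac12\bigl((1+i)t-(1-i)t^{-1}\bigr).
\]
Then $2+2u^2=X$ and $2+2u'^2=-X$, where $X=-i(t^2-t^{-2})$. Since
$X^2=2-t^4-t^{-4}$,
\[
\lambda(t^4)=g(u)g(u')g(-u)g(-u').
\]
The Laurent polynomial $f(t)=g(u)g(u')$ has rational coefficients. The
substitution $t\mapsto t^{-1}$ sends $u$ to $-u'$ and $u'$ to $-u$. Hence
$\lambda(t^4)=f(t)f(t^{-1})$. A reciprocal irreducible factor would divide both
$f(t)$ and $f(t^{-1})$. This is impossible, because $\lambda(t^4)$ has no repeated
root.
\end{proof}

\section{Geometric structure of $\bC_n$}

\subsection{Rational surgery}

The rational Pontryagin classes define a rational equivalence
$BSPL\to\prod_{j\ge1}K(\Q,4j)$. Let $B$ be its homotopy fibre. A
\emph{$B$-structure} on a manifold is a lift of its stable normal bundle to $B$.
One exists exactly when the rational Pontryagin classes vanish. The space $B$ is
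simply connected and its homotopy groups are torsion. So $B$ is rationally
acyclic, and the bordism groups $\Omega^B_m$ are torsion for $m>0$.

In the next lemma $Y$ is a point or a circle, $\Lambda=\Q[\pi_1Y]$, and $\K$ is the
field of fractions of $\Lambda$. The proof is ordinary surgery, carried out on
multiples of homotopy classes.

\begin{lemma}\label{lem:surgery}
Let $W$ be a compact $B$-manifold of dimension $m\ge5$ with a map to $Y$. Assume
one of the following:
\begin{enumerate}
\item[(a)] $W$ is closed and $Y$ is a point;
\item[(b)] $H_i(\partial W;\Q)\to H_i(Y;\Q)$ is an isomorphism for $i\le m/2$.
\end{enumerate}
If $m$ is even, assume also that the intersection form on $H_{m/2}(W;\K)$ is
metabolic. Then surgeries in the interior, compatible with the $B$-structure and
the map to $Y$, change $W$ into a manifold $W'$ with the following property. In
case (a), $W'$ is a rational sphere. In case (b), $W'\to Y$ is a rational homology
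equivalence.
\end{lemma}

\begin{proof}
Put $d=\lfloor m/2\rfloor$. It suffices to arrange that
$H_i(W';\Q)\cong H_i(Y;\Q)$ for $i\le d$. The rest then follows by duality, since
in case (b) we get $H_i(W',\partial W';\Q)=0$ for $i\le d$.

A class in $\pi_i(W)$, $i\le m-2$, which dies in $B\times Y$ is represented by a
framed immersion. If this immersion is an embedding, then surgery on it preserves
the structure \cite[Theorem 1.1]{Wall}. For $i\ge2$, every class has a nonzero
multiple which dies in $B\times Y$.

First make $W$ connected, with $\pi_1W\cong\pi_1Y$. Suppose that $i\ge2$ and that
$H_l(W;\Lambda)=0$ for $0<l<i$. By the rational Hurewicz theorem,
$\pi_i(W)\otimes\Q\cong H_i(W;\Lambda)$, and this module is finitely generated. If
$i<d$, we kill it by surgery on multiples of generators. We may thus assume that
$H_i(W;\Lambda)=0$ for $0<i<d$. Then $H_i(W;\Q)\cong H_i(Y;\Q)$ for $i<d$, and
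\[
\pi_d(W)\otimes\Q\cong H_d(W;\Lambda),\qquad
H_d(W;\Q)\cong H_d(W;\Lambda)\otimes_\Lambda\Q.
\]

Suppose that $m=2d+1$. Choose disjoint framed embedded spheres $x_1,\dots,x_b$,
suitable for surgery, which form a basis of $H_d(W;\Q)$. Let $W_0$ be their
exterior. Since $H_d(\partial W;\Q)=0$, duality shows that
$H_{d+1}(W;\Q)\to H_{d+1}(W,W_0;\Q)=\Q^b$ is onto. Hence
$H_d(W_0;\Q)\cong H_d(W;\Q)$. Surgery on the $x_i$ kills this group and leaves the
lower ones unchanged.

Suppose that $m=2d$, so that $d\ge3$. The groups $H_{d-1}(\partial W)$ and
$H_d(\partial W)$ vanish over $\Q$, and hence over $\K$. So the intersection forms
over $\Q$ and over $\K$ are nonsingular. The Witt class of the latter is invariant
under bordism over $Y$ relative to the boundary. The form is therefore still
metabolic.

Let $\cO$ be the localization of $\Lambda$ at the augmentation ideal. We claim
that $H=H_d(W;\cO)$ is free. In case (a), $\cO=\Q$. In case (b), Nakayama's lemma
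gives $H_i(W,\partial W;\cO)=0$ for $i<d$. By duality, $H$ is then isomorphic to
the conjugate of $\Hom(H_d(W,\partial W;\cO),\cO)$, which is free.

A Lagrangian of $H\otimes\K$ meets $H$ in a summand of half rank. Let
$x_1,\dots,x_b$ be a basis of this summand. After multiplying by units of $\cO$,
we may represent the $x_i$ by framed immersions as above. All their intersection
numbers in $\Z[\pi_1Y]$ vanish. By \cite[Theorem 5.2]{Wall}, the self-intersection
$\mu(x_i)$ has order at most two, and $\mu(2x_i)=2\mu(x_i)+x_i\cdot x_i=0$. So the
classes $2x_i$ are represented by disjoint framed embeddings.

Their images form a basis of a Lagrangian of $H_d(W;\Q)$. For their exterior
$W_0$, the map $H_d(W;\Q)\to H_d(W,W_0;\Q)=\Q^b$ is therefore onto, and its kernel
$H_d(W_0;\Q)$ is this Lagrangian. Surgery on these spheres kills $H_d(-;\Q)$ and
leaves the lower groups unchanged.
\end{proof}

\subsection{Construction of slice disks}

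\begin{theorem}\label{thm:slice}
Let $K$ be an $n$-knot in a rational sphere $\Sigma$, where $n\ge2$. If $\Sigma$
bounds a rational ball and $\Phi_n(K)=0$, then $K$ is rationally slice.
\end{theorem}

\begin{proof}
Let $Z$ be a rational ball bounded by $\Sigma$. Choose a generalized Seifert
surface $F$ for $K$. If $n$ is odd, we pass to parallel copies and assume that its
Seifert form is metabolic. Attach a handle $D^{n+1}\times D^2$ to $Z$ along $K$,
and call the result $V$. The boundary $M=\partial V$ has the rational homology of
$S^1\times S^{n+1}$, with $H_1(M;\Q)$ generated by the meridian of $K$. Capping
$F$ with disks parallel to the core of the handle gives a closed hypersurface
$\widehat F\subset M$. The reduced rational homology of $V$ is spanned by
$[\widehat F]$.

We claim that $V$ has a $B$-structure. The only Pontryagin class which could be
nonzero is $p_j(V)$, in the case $n+1=4j$. In that case the intersection form of
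$\widehat F$ is metabolic, because the Seifert form is. The normal bundle of
$\widehat F$ in $V$ is trivial, so its lower Pontryagin classes vanish. The
signature theorem then gives $\langle p_j(V),[\widehat F]\rangle=0$, and so
$p_j(V)=0$.

Fix a $B$-structure on $V$. It induces one on $\widehat F$, whose class in
$\Omega^B_{n+1}$ has finite order. We pass to parallel copies of $F$ once more,
which keeps the Seifert form metabolic. We may then assume that $\widehat F$
bounds a $B$-manifold $R$.

Push $\widehat F$ into the interior of $V$, let $X$ be its exterior, and put
\[
W=X\cup_{\widehat F\times S^1}(R\times S^1).
\]
This manifold has boundary $M$. It has a $B$-structure, since it lies in the
boundary of $(V\times I)\cup(R\times D^2)$. The trace $\widehat F\times I$ of the
push is dual to a map $X\to S^1$, which extends over $R\times S^1$ by the
projection. This map sends the meridian of $K$ to the complexity of $F$. So
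condition (b) of Lemma~\ref{lem:surgery} holds, with $m=n+3$ and $Y=S^1$.

For $n=2q-1$ we must also examine the intersection form. The computation is a
standard one; compare \cite[Section 5.1]{Cha}. Both $R\times S^1$ and
$\widehat F\times S^1$ are acyclic over $\K=\Q(t)$, so we may work in $X$. Cutting
$X$ along $\widehat F\times I$ gives a copy of $V$. Since $q\ge2$, we have
$H_q(V;\Q)=H_{q+1}(V;\Q)=0$. The Mayer--Vietoris sequence therefore gives
\[
H_{q+1}(W;\K)\cong H_q(F;\Q)\otimes\K.
\]
A $q$-cycle $x$ on $F$ corresponds to $v_x=c_x^--tc_x^+$, where $c_x^\pm$ are
rational chains in $Z$ bounded by the two pushoffs of $x$. Two such chains for $x$
and $y$ meet in the linking number of $x$ and $y$, placed on distinct parallel
copies of $F$. So $v_x\cdot v_y$ is a $\Z[t^{\pm1}]$-linear combination of
$\lk(x^+,y)$ and $\lk(y^+,x)$. A metabolizer of the Seifert form thus gives a
Lagrangian of $H_{q+1}(W;\K)$.

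By Lemma~\ref{lem:surgery}, $M$ bounds a rational homology circle $W'$ whose first
homology is spanned by the meridian. Attach $D^{n+1}\times D^2$ to $W'$ along the
part $D^{n+1}\times S^1$ of $M$ created by the surgery on $K$. The result is a
rational ball with boundary $\Sigma$, in which $K$ bounds $D^{n+1}\times0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is injective by Theorem~\ref{thm:slice}. Unknots realize
$\Theta_{n+2}\oplus0$. By Theorem~\ref{thm:cha}, knots in boundaries of rational
balls realize $0\oplus\bG_n$. When $n=3$, we apply that theorem to $i_2A$ with
complexity $2c$. This is allowed, since $\phi_c[A]=\phi_{2c}[i_2A]$ and
$\sign Q_{i_2A}=2\sign Q_A$ is divisible by $16$.
\end{proof}

\subsection{Cobordism of the ambient spaces}

Corollary~\ref{cor:explicit} follows from Theorem~\ref{thm:main} and the next
proposition. The proposition belongs to the theory of~\cite{BLLV}, and we claim no
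novelty for it. We include a proof in the PL category because it is now short.

\begin{proposition}\label{prop:theta}
Let $m\ge4$. If $m\not\equiv3\bmod4$, then $\Theta_m\cong\Tors\Omega_m$. If
$m=4j-1$, then
$\Theta_m\cong\Tors\Omega_m\oplus\Witt(\Q/\Z)\oplus(\Q/\Z)^{\prt(j)-1}$.
\end{proposition}

\begin{proof}
The map $B\to BSPL$ is an isomorphism on mod $p$ homology for every $p$. So the
induced map of Thom spectra has rational cofibre. In dimension $l>0$, the bordism
group of manifolds with a $B$-structure on the boundary is therefore
$\Omega_l\otimes\Q$. Its elements are detected by relative Pontryagin numbers,
which can take arbitrary rational values. We obtain an exact sequence
\[
\Omega_{m+1}\otimes\Q\longrightarrow\Omega_m^B\longrightarrow\Tors\Omega_m
\longrightarrow0 .
\]

Every rational sphere has a $B$-structure, by the signature theorem. Conversely,
for $m\ge5$, Lemma~\ref{lem:surgery} makes any closed $B$-manifold $B$-bordant to
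a rational sphere. Indeed its middle form, if there is one, is either skew or
unimodular of signature zero. As $\Omega_4\cong\Z$, the image of
$\Theta_m\to\Omega_m$ is $\Tors\Omega_m$ for all $m\ge4$. Let $\Theta^0$ be the
kernel.

If $m\not\equiv3\bmod4$, then an element of $\Theta^0$ bounds a $B$-manifold, by
the exact sequence. The middle form of this manifold, if there is one, is skew. So
$\Theta^0=0$ by Lemma~\ref{lem:surgery}.

Let $m=4j-1$. To a $4j$-manifold $W$ which is closed or bounded by a rational
sphere $\Sigma$, assign
\[
\omega(W)\in\Witt(\Q)\oplus\Q^{\prt(j)-1}.
\]
The first component is the intersection form. The others are the decomposable
Pontryagin numbers, which are defined because the lower Pontryagin classes lift
uniquely to $H^*(W,\Sigma;\Q)$. Let $\Pi$ be the group of values of $\omega$ on
closed manifolds. Then $\omega$ induces a homomorphism from $\Theta^0$ to the
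quotient by $\Pi$.

This homomorphism is injective. For an element of its kernel we can choose $W$
with $\omega(W)=0$. The $B$-structures on $\Sigma$ are parametrized by
$H^{4j-1}(\Sigma;\Q)$, and we choose one for which the relative number $p_j$
vanishes too. Then $\Sigma$ bounds a $B$-manifold $W'$ such that $W\cup-W'$ is
null-bordant. The form of $W'$ is metabolic, so $\Sigma$ bounds a rational ball by
Lemma~\ref{lem:surgery}.

It is also surjective. Any relative Pontryagin numbers are realized by some $W$,
and after attaching a $B$-bordism we may assume that $\partial W$ is a rational
sphere. Every class in $\Witt(\Q)$ is represented by an even integral form, and
hence by a parallelizable plumbing. Adding such a plumbing adjusts the first
component of $\omega(W)$ and leaves the others alone.

Finally, $\Witt(\Q)\cong\Z\oplus\Witt(\Q/\Z)$. The group $\Pi$ is a lattice of
rank $\prt(j)$ in $\Z\oplus\Q^{\prt(j)-1}$, and it maps onto $\Z$. Thus
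$\Theta^0\cong\Witt(\Q/\Z)\oplus(\Q/\Z)^{\prt(j)-1}$. This is a summand of
$\Theta_m$, because the linking form splits off the first factor and the second is
divisible.
\end{proof}

\subsection{The map from integral concordance}

By Theorems~\ref{thm:main} and~\ref{thm:levine}, the map $\bC_n^\Z\to\bC_n$ is the
restriction of $\phi_1$ to $G_n^\Z$, or to its index two subgroup if $n=3$. Both
groups have the same torsion subgroup $T$. Both contain
$N=\Ker(\phi_1|_{G_n^\Z})$, which lies in $T$. We use Pr\"ufer's theorem that an
abelian group of bounded exponent is a direct sum of cyclic groups.

\begin{proof}[Proof of Theorem~\ref{thm:compare}\,(1)]
Since $4N=0$, it suffices to show that $2N$ and $N[2]/2N$ are infinite, where
$N[2]$ is the subgroup killed by $2$.

Group the polynomials of Proposition~\ref{prop:four} into disjoint pairs
$\lambda,\lambda'$. The product $\lambda\lambda'$ takes the value $33^2$ at $-1$,
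so it is the Alexander polynomial of an integral Seifert matrix $A$. By part (3)
of the proposition, $[i_4A]=0$, and so $[A]\in N$. The $\lambda$-primary part of
$A$ has rank one, so its double is nonzero by part (2). Different pairs give
classes $2[A]$ supported on different primary parts. Hence $2N$ is infinite.

Put
\begin{equation}\label{eq:delta}
\delta_a(t)=a^2t^2-(2a^2+1)t+a^2 .
\end{equation}
For either sign of $\epsilon$ and for infinitely many $a$, the proof of
\cite[Theorem 4.14]{Cha} provides a class in $N[2]$ whose Alexander polynomial
contains $\delta_a$ exactly once. So the map
$(e_\lambda)\colon N[2]\to\bigoplus_\lambda\Z/2$ has infinite image. It vanishes
on $2N$, so $N[2]/2N$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}\,(2)]
The image is isomorphic to $\Z^\infty\oplus T/N$, and $2(T/N)=0$ by
Proposition~\ref{prop:two}. It remains to show that $T/N$ is infinite.

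Write $x=2-t-t^{-1}$. For an odd prime $a$, put $\xi_a=1+ax$. All the polynomials
$\xi_a(t^r)$ are irreducible \cite[Proposition 3.18]{Cha}, so $e_{\xi_a}$ vanishes
on $N$. By Theorem~\ref{thm:levine}, $\xi_a\cdot(\xi_a+x(4-x))$ is the Alexander
polynomial of an integral Seifert matrix. It has no zero on the unit circle, where
$0\le x\le4$, and it contains $\xi_a$ exactly once. So $e_{\xi_a}$ is nonzero on
$T$. Thus $(e_{\xi_a})$ maps $T/N$ onto an infinite subgroup of
$\bigoplus_a\Z/2$.
\end{proof}

For the cokernel we need a lattice argument of the type used by
Stoltzfus~\cite{Sto}.

\begin{lemma}\label{lem:lattice}
If all nonzero primary parts of $y\in\widehat G$ belong to good roots, then
$4y\in G_n^\Z$.
\end{lemma}

\begin{proof}
Represent $y$ by a matrix $A$ such that $\Delta_A$ has only good roots. By
\eqref{eq:gamma}, the eigenvalues of $\Gamma_A$ are algebraic integers, so
$\Gamma_A$ preserves a lattice. Choose a maximal $\Gamma_A$-invariant lattice $M$
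on which $Q_A$ is integral. Its dual $M^\#$ is also invariant, by
\eqref{eq:gamma}.

By maximality, the linking form on $D=M^\#/M$ has no nonzero invariant isotropic
subgroup. Hence $D$ has squarefree exponent, and we can solve $a^2+b^2\equiv-1$
modulo this exponent. The graph of
$\left[\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right]\colon D^2\to D^2$ is
an invariant Lagrangian of $D^4$. Its preimage is an invariant lattice on which
$Q_A^{\oplus4}$ is unimodular. Since $A=Q_A\Gamma_A$, the form $A^{\oplus4}$ is
integral on this lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}\,(3)]
Put $I=\phi_1(G_n^\Z)$ and $C=\bG_n/I$. For $x=\phi_c[A]$ and $\theta\in\R$,
define
\[
\sigma_x(\theta)=s_{\exp(2\pi i\theta/c)}(A).
\]
By \eqref{eq:sign}, this depends only on $x$. Let $U\subset\bG_n$ consist of those
$x$ for which $\sigma_x$ has period $1$ and vanishes whenever
$e^{2\pi i\theta}$ is not good. Then $I\subset U$. The group $\bG_n/U$ is a
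countable subgroup of a product of copies of $\Z$, so it is free by Specker's
theorem.

We claim that $4U\subset I$. Let $x=\phi_c[A]\in U$. Then $s_w(A)=\nu(w^c)$ for a
function $\nu$ on the circle. This function is supported on finitely many good
numbers and satisfies $\nu(\bar z)=-\epsilon\nu(z)$. Two Galois conjugate points
$z,z'$ of the circle have Galois conjugate $c$-th roots, which also lie on the
circle. Hence $\nu(z)\equiv\nu(z')\bmod2$. By weak approximation, there are
diagonal forms over the relevant fields $L_\lambda$ whose sum $y\in\widehat G$
satisfies $s_z(y)=\nu(z)$ for all $z$. All signatures of $[A]-i_cy$ vanish, so
$4x=4\phi_1(y)$. This lies in $I$ by Lemma~\ref{lem:lattice}, and the claim
follows.

Thus $C$ is the sum of a countable free group and a countable group killed by $4$.
It depends only on $\epsilon$, and by \cite[Theorem 1.4(2)]{Cha} it has a summand
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$. It is therefore isomorphic to
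this group. For $n>3$ the cokernel is $\Theta_{n+2}\oplus C$, as asserted.

Let $n=3$, and let $I'$ be the image of $\bC_3^\Z$ in $\bG_3$. Since $\sign Q_A$
vanishes on $N$, the subgroup $I'$ has index two in $I$. Consider
$A=\left[\begin{smallmatrix}1&3\\0&3\end{smallmatrix}\right]$. It has
$\Delta_A=3(t^2-t+1)$, whose roots are good, and $\sign Q_A=2$. So $\phi_1[A]$
lies in $U$, and $4\phi_1[A]$ lies in $I$ but not in $I'$. The torsion subgroup
$T'=U/I'$ of $\bG_3/I'$ therefore satisfies
\[
4T'=I/I'\cong\Z/2,\qquad T'/4T'=U/I\cong(\Z/2)^\infty\oplus(\Z/4)^\infty.
\]
Hence $T'\cong\Z/8\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\end{proof}

\section{Rationally slice knots in dimension three}\label{sec:three}

Our obstruction takes values in $\Z/2$. It detects infinite order because it must
vanish on a whole metabolizer. Metabolizer arguments of this general kind appear
in~\cite{LN}, and together with twisted Alexander polynomials in~\cite{Col}.

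\subsection{A parity obstruction}

Let $\F=\Q(\mu_{3^\infty})$ and $\zeta=e^{2\pi i/3}$. Give $\F(t)$ the involution
defined by complex conjugation and $\bar t=t^{-1}$. For a knot $J\subset S^3$, let
$X_2(J)$ be the double cover of its exterior, and let $\Sigma_2(J)$ be its double
branched cover. Let $e\colon H_1(X_2(J))\to\Z$ be half the linking number with
$J$.

A character $\chi\colon H_1(\Sigma_2(J))\to\mu_3$ defines the coefficient system
$\gamma\mapsto\chi(\gamma)t^{e(\gamma)}$ on $X_2(J)$. With these coefficients
$X_2(J)$ is acyclic over $\F(t)$~\cite{CG}. Let $\tau(J,\chi)$ be its Reidemeister
torsion, taken modulo units of $\F[t^{\pm1}]$ and powers of $t-1$. Equivalently,
$\tau(J,\chi)$ is the twisted Alexander polynomial.

\begin{theorem}[Casson--Gordon \cite{CG}, Kirk--Livingston \cite{KL}]\label{thm:kl}
If $J$ is topologically slice, then there is a subgroup $H=H^\perp$ of
$H_1(\Sigma_2(J))$ with the following property. Whenever $\chi$ is trivial on $H$,
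we have $\tau(J,\chi)=f\bar f$ for some $f\in\F(t)$.
\end{theorem}

Here $H$ is the kernel of the map to the homology of the double cover of $B^4$
branched along the disk. The character extends over that cover with values in
$\mu_{3^\infty}$, which is why we use the large field $\F$. The factorization is
then Milnor's duality for torsion.

For $a\ge1$, the polynomial $\delta_a$ of \eqref{eq:delta} has discriminant
$4a^2+1$, a positive nonsquare. The only quadratic subfield of $\F$ is
$\Q(\sqrt{-3})$. So $\delta_a(\zeta t)$ is irreducible over $\F$. It is also
invariant under the involution, up to a unit. Let $\nu_a(J,\chi)\in\Z/2$ be its
exponent in $\tau(J,\chi)$ modulo $2$. Then $\nu_a(J,\chi)=0$ for the characters
in Theorem~\ref{thm:kl}.

The space $X_2(J\#J')$ is the union of $X_2(J)$ and $X_2(J')$ along an annulus
whose core maps to $t$. Hence $\nu_a$ is additive under connected sum. It is
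unchanged when $J$ is replaced by its reversed mirror image $-J$.

\subsection{The examples}

Let $E_a$ be the knot called $K_a$ in \cite[proof of Theorem 4.16]{Cha}, where it
is shown by Kirby calculus to be smoothly rationally slice. Its Alexander
polynomial is $\delta_a$, and $E_1$ is the figure eight knot.

Let $R$ be the stevedore knot $6_1$. It is ribbon, and
$H_1(\Sigma_2(R))\cong\Z/9$. Since
\[
H_1(X_2(R))\cong\Z\oplus H_1(\Sigma_2(R)),
\]
there is a loop $\eta_1$ in $X_2(R)$ with $e(\eta_1)=1$ which generates
$H_1(\Sigma_2(R))$. Its projection $\eta$ has linking number $2$ with $R$. After
changing crossings of $\eta$ with itself, we may assume that $\eta$ is an unknot
in $S^3$. The deck transformation acts by $-1$ on $H_1(\Sigma_2(R))$, so the other
lift $\eta_2$ represents $-[\eta_1]$ there.

Regard $R$ as a pattern $P$ in the solid torus $S^3-\eta$, and define
\[
J_a=P(E_a).
\]
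Take a rational concordance from $E_a$ to the unknot, and insert $P\times I$ in
its tubular neighborhood. This gives a smooth rational concordance from $J_a$ to
$R$, so $J_a$ is smoothly rationally slice. Its Alexander polynomial is
\[
\Delta_R(t)\delta_a(t^2)\doteq(2t-1)(t-2)(at^2+t-a)(at^2-t-a).
\]
No factor is reciprocal, so $J_a$ is algebraically slice.

The space $X_2(J_a)$ is obtained from $X_2(R)$ by replacing neighborhoods of
$\eta_1$ and $\eta_2$ with copies of the exterior of $E_a$. The meridians of these
copies are homologous to $\eta_1$ and $\eta_2$. Collapsing the copies to solid
tori gives a degree one homology equivalence $\Sigma_2(J_a)\to\Sigma_2(R)$. We use
it to identify the linking forms and the characters.

\begin{lemma}\label{lem:nu}
$\nu_b(J_a,\chi)=1$ if and only if $a=b$ and $\chi$ is nontrivial.
\end{lemma}

\begin{proof}
Send the meridian of $E_a$ to $u=\chi(\eta_i)t$. The exterior of $E_a$ then has
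torsion $\delta_a(u)/(u-1)$, while a solid torus has torsion $1/(u-1)$. All pieces
of the decomposition are acyclic, so multiplicativity gives
\[
\tau(J_a,\chi)=\tau(R,\chi)\,\delta_a\bigl(\chi(\eta_1)t\bigr)\,
\delta_a\bigl(\chi(\eta_1)^{-1}t\bigr).
\]
This is the torsion version of Litherland's satellite formula~\cite{Lit}.

The only metabolizer of $\Z/9$ is $3\Z/9$, and every $\chi$ is trivial on it.
Since $R$ is slice, $\nu_b(R,\chi)=0$. The roots of the $\delta_a$ are positive
real numbers, and they differ for different $a$. So $\delta_a(\zeta^lt)$ is
associate to $\delta_b(\zeta t)$ only if $a=b$ and $l\equiv1\bmod3$. As $\eta_1$
is a generator, the lemma follows.
\end{proof}

\subsection{Linear independence}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that a nontrivial linear combination of the $J_a$ is topologically slice.
Write it as
\[
J=\varepsilon_1J_{a_1}\#\cdots\#\varepsilon_NJ_{a_N},
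\]
where $N\ge1$, $\varepsilon_i=\pm1$, and $\varepsilon_i=\varepsilon_j$ whenever
$a_i=a_j$. Then $H_1(\Sigma_2(J))=(\Z/9)^N$, and its linking form is a unit
multiple of $\frac19\sum\varepsilon_ix_iy_i$.

Let $H$ be given by Theorem~\ref{thm:kl}, and put
\[
V=\{v\in\F_3^N\mid 3v\in H\}.
\]
Since $|H|=3^N$, we have $\dim V\ge N/2$. Equality holds only if
$H\cong(\Z/9)^{N/2}$.

For $v\in V$, linking with $3v$ is a character with values in $\mu_3$ which is
trivial on $H$. It is nontrivial on the $i$-th summand exactly when $v_i\ne0$.
Theorem~\ref{thm:kl} and Lemma~\ref{lem:nu} therefore give
\begin{equation}\label{eq:even}
\#\{i\mid a_i=a,\ v_i\ne0\}\equiv0\bmod2
\qquad\text{for all $a$ and all $v\in V$.}
\end{equation}

We show that the coordinates of $V$ come in pairs. This is an elementary case of
Ward's theorem on divisible codes~\cite{Ward}. Let $\ell_i\in V^*$ be the $i$-th
coordinate, and let $\beta$ generate $\F_4^\times$. In $\F_4$, the sum
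$\beta^x+\beta^{-x}$ is $0$ for $x=0$ and $1$ for $x=\pm1$. So \eqref{eq:even}
says that, for each $a$,
\[
\sum_{i:\,a_i=a}\bigl(\beta^{\ell_i}+\beta^{-\ell_i}\bigr)=0
\]
as a function $V\to\F_4$. Distinct characters $V\to\F_4^\times$ are linearly
independent. Hence, for each $a$ and each nonzero $\ell\in V^*$, the number of
indices $i$ with $a_i=a$ and $\ell_i=\pm\ell$ is even.

Up to sign there are thus at most $N/2$ distinct nonzero functionals among the
$\ell_i$. They span $V^*$, whose dimension is at least $N/2$. So $\dim V=N/2$, and
these functionals form a basis of $V^*$. Each of them occurs exactly twice, at two
indices with the same value of $a$. A vector $v$ of the dual basis therefore has
exactly two nonzero coordinates $v_i$ and $v_j$, and $a_i=a_j$.

Since $\dim V=N/2$, we have $H\cong(\Z/9)^{N/2}$. So $3v=3x$ for some $x\in H$,
and $x\equiv v\bmod3$. The self-linking of $x$ vanishes. Reducing this relation
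modulo $3$ gives $\varepsilon_i+\varepsilon_j\equiv0\bmod3$, which contradicts
$\varepsilon_i=\varepsilon_j$.
\end{proof}

\end{document}
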